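# A short construction of the spectral sequence in odd Khovanov homology

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Khovanov homology [1], [2] is a bigraded link invariant that categorifies the Jones polynomial. In 2007 Ozsváth, Rasmussen and Szabó [3] used exterior algebras to define odd Khovanov homology, which agrees with it modulo 2. Their complex depends on a choice of signs, which may be of type X or of type Y.

In 2010 Szabó [4] added higher terms to the mod 2 Khovanov differential and obtained a spectral sequence that is a link invariant. Beier [5], [6] lifted this construction to the integers. According to [6], Szabó had found a lift earlier but had not published it. The result is the following.

**Theorem 1.** *The odd Khovanov chain group of a link diagram carries a differential $d=\sum_{n\ge1}d_n$, with $d_n$ of $(h,\delta)$-degree $(n,-2)$, such that $d_1$ is the odd Khovanov differential of type Y and $d$ reduces modulo 2 to Szabó's differential. The filtered graded homology of $d$ is a link invariant. So is the spectral sequence of the $h$-filtration from its $E^2$-term on, and this term is odd Khovanov homology.*

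*The same holds for type X and Szabó's second differential, and the resulting invariants are isomorphic to the first ones.*

The hard part is $d\circ d=0$. Szabó and Beier reduce it by local moves to a long list of planar configurations, and Beier follows the signs through that list.

Our aim is a proof without such a list. The key observation is that the star-shaped terms of $d$, which cause most of the cases, are conjugates of multiplication operators by products of Szabó's edge homotopies. They can therefore be undone by reversing arcs. The equation $d\circ d=0$ then splits into three short identities, and every sign computation in the proof takes place on a face of dimension at most two.

We do not assume Szabó's theorem, which follows by reduction modulo 2. The only result on Khovanov homology that we quote is the existence of the signs needed to define the odd complex [3, Lemma 1.2].

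Several ingredients come from earlier work. The types of faces, the edge homotopies, the formula for reversing an arc, and the idea of choosing a convenient orientation for each matrix coefficient are Szabó's [4]. Their signed versions, and the argument comparing types X and Y, are Beier's [5]. Products of edge homotopies also underlie the perturbation of Sarkar, Seed and Szabó [7]. Section 7 adapts the Reidemeister arguments of [2], [3], [5]. To our knowledge, the conjugation formula of Definition 10 and the resulting proof of $d\circ d=0$ are new.

## 2. Geometric foundations

Let $\mathcal D\subset S^2$ be a diagram of an oriented link. The crossings cut it into *segments*, and a component without crossings counts as one segment. A *resolution* is a set $I$ of crossings. Those in $I$ receive the 1-smoothing and the others the 0-smoothing. A *circle* is a component of some resolution.

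At each crossing an *arc* joins the two strands of the 0-smoothing, and surgery along it gives the 1-smoothing. A *decoration* is an orientation of all arcs. Looking along the arc at the crossing $i$, let $a_i$ be the segment end at the front right and $c_i$ the one at the back left. Each strand of either smoothing contains exactly one of $a_i,c_i$. Reversing the arc interchanges them.

A *face* $(I,S)$ consists of the resolutions between $I$ and $I\cup S$, where $I\cap S=\emptyset$. We identify it with the diagram in which the crossings outside $S$ have been smoothed. Its *starting* and *ending* circles are those of $I$ and $I\cup S$. A circle is *active* if it passes a crossing in $S$, and *passive* otherwise. The active starting circles and the arcs in $S$ form a directed graph $\Gamma(I,S)$.

The *dual* $\mathcal D^\vee$ is the image of $\mathcal D$ under a reflection of $S^2$, decorated so that the $a_i$ are unchanged. Duality interchanges the two smoothings. It thus interchanges starting with ending circles, and merges with splits.

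**Definition 2.** A *ladybug* is a two-dimensional face with one active starting circle and two linked arcs $i,j$. These lie on opposite sides of the circle. The ladybug has *type Y* if, going clockwise, we meet the inner tail, the outer tail, the inner head and the outer head in this order. Otherwise it has *type X*.

Type Y means that $a_i$ and $a_j$ lie on the same segment of the face, and then so do $c_i$ and $c_j$. Duality preserves the type, and reversing one arc changes it.

**Definition 3.** A face $(I,S)$ with $S\neq\emptyset$ has

- *type B* if $\Gamma(I,S)$ is a directed cycle, possibly a single loop;
- *type D* if $\Gamma(I,S)$ consists of two directed cycles that share exactly one circle $z$ and lie on opposite sides of $z$, and the four arc ends on $z$ are ordered as in a ladybug of type Y;
- *type A* or *C* if its dual has type B or D, respectively;
- *type F with centre $U$* if $S=S_0\sqcup S_1$ and, in the resolution $I\cup S_1$, all $a_i$ with $i\in S$ lie on the circle $U$, while the $c_i$ lie on pairwise distinct circles $w_i\ne U$;
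- *type G* if the same holds with $a_i$ and $c_i$ interchanged.

These are the types of [4, Section 4] and [6, Table 1]. Types F and G together make up Szabó's type E.

In types B and D the graph is strongly connected. In type B the circles bound disjoint discs which, together with bands along the arcs, form an annulus. Its boundary consists of the two active ending circles, one containing all $a_i$ and the other all $c_i$. In type D there is one active ending circle. Dually, in type A all arcs point from one circle to a second one, and in type C there is one active starting circle.

Label the circles of a resolution by $1$ or $x$. Szabó's differential over $\mathbb Z/2$ is the sum, over all faces and their types, of the following maps.

- Types A and C send the labelling with all active circles $1$ to the labelling with all active circles $1$.
- Types B and D do the same with $x$ in place of $1$.
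- Types F and G send the labelling in which exactly the active circles $w_i$, $i\in S_0$, carry $x$ to the labelling in which the only active circle carrying $x$ is the one running along $U$.

Passive circles keep their labels, and all other labellings go to zero.

## 3. The odd Khovanov complex

Let $V_I$ be the free abelian group on the circles of $I$, and let $x_e$ be the circle through the segment $e$. Monomials in $\Lambda V_I$ correspond, up to sign, to labellings. Each segment inherits the label of its circle. The bigrading on $\bigoplus_I\Lambda V_I$ is
$$h=|I|-n_-,\qquad \delta=\#\{\text{circles labelled }1\}-\#\{\text{circles labelled }x\}-|I|+n_+,$$
where $n_\pm$ count the positive and negative crossings.

In [3], a merge at $i$ is assigned the map induced by $V_I\to V_{I\cup i}$, and a split the map $\omega\mapsto(x_{a_i}-x_{c_i})\wedge\omega$. An *edge assignment of type Y* multiplies these maps by signs $s$ in such a way that:

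- every square other than a ladybug anticommutes;
- the product of the four signs of a ladybug is $+1$ for type Y and $-1$ for type X.

In a ladybug both composites vanish. For an assignment of type X the two ladybug conditions are interchanged. By [3, Lemma 1.2], every decorated diagram has assignments of both types. The odd Khovanov differential is the sum $\partial=\sum_i\partial_i$ of the signed maps.

We shall use only the formal properties of this complex. Consider graded modules $M_I$, each free of rank one over $\Lambda V_I$ with a generator $\pm1_I$ of degree zero. Write $\xi_e$ for the action of $x_e$. Suppose that maps $\partial_i:M_I\to M_{I\cup i}$, for $i\notin I$, satisfy:

- **(C1)** $\partial_i\xi_e=-\xi_e\partial_i$.
- **(C2)** $\partial_i1_I=\pm1_{I\cup i}$ for a merge, and $\partial_i1_I=\pm(\xi_{a_i}-\xi_{c_i})1_{I\cup i}$ for a split.
- **(C3)** $\partial_i\partial_j=-\partial_j\partial_i$.

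We regard all maps as operators on $M=\bigoplus_I M_I$, extended by zero. Decompose
$$\partial_i=A_i+B_i+F_i+G_i.$$
Here $F_i$ is the part that changes the label at $a_i$ from $1$ to $x$, and $G_i$ is the part that does so at $c_i$. The rest preserves the labels of all segments. It consists of $A_i$, the merge $(1,1)\mapsto1$, and $B_i$, the split $x\mapsto(x,x)$.

The *edge homotopy* $H_i$ also preserves the labels of all segments. Up to sign, it is the merge $(x,x)\mapsto x$ or the split $1\mapsto(1,1)$, and it kills all other labellings. Its signs are fixed by
$$H_i\,\xi_{a_i}\xi_{c_i}\omega=\partial_i\xi_{c_i}\omega\quad\text{(merge)},\qquad (\xi_{c_i}-\xi_{a_i})H_i\omega=\partial_i\omega\quad\text{(split)},\tag{1}$$
where $\omega$ is a monomial whose active circles are labelled $1$. Reversing the arc $i$ changes the sign of $H_i$. From (1) we get
$$[H_i,\xi_{a_i}]=F_i,\qquad[H_i,\xi_{c_i}]=-G_i.\tag{2}$$

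**Definition 4.** A *model* for $\mathcal D$ is a family $(M_I,\partial_i)$ satisfying (C1)–(C3) and

- **(C4)** on a ladybug with arcs $i,j$, we have $A_jH_i=A_iH_j$ for type Y and $A_jH_i=-A_iH_j$ for type X.

This notion does not depend on the decoration. A model restricts to a model for every face.

**Lemma 5.** *The odd Khovanov complex of type Y is a model. Any two models are related by a degree-preserving isomorphism commuting with all $\xi_e$ and $\partial_i$.*

*Proof.* Let $\mu(I)$ be $-1$ raised to the number of merges on a path from $\emptyset$ to $I$. Put $\xi_e=\mu(I)\,x_e\wedge(\cdot)$ on $\Lambda V_I$. Then (C1)–(C3) hold. On a split starting at $I$ with sign $s$ we have $H_i\omega=-s\mu(I)\omega$, so (C4) is the ladybug condition on the signs.

Conversely, choose generators in a model. Conditions (C1) and (C2) determine each $\partial_i$ up to sign, and (C3) and (C4) say that these signs form an edge assignment of type Y. The quotient of two such assignments is a 1-cocycle on the hypercube. It is therefore a coboundary, and changing the signs of generators removes it. ∎

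**Lemma 6.** *On a ladybug of type Y, let $\xi$ denote the action of the active starting or ending circle. Then $H_jB_i\,\xi=\xi A_jH_i$. Consequently $H_jB_i=H_iB_j$.*

*Proof.* Let $a$ and $c$ be the segments containing $a_i,a_j$ and $c_i,c_j$. Both sides vanish unless the active circle is labelled $1$. For such a monomial $\omega$,
$$B_i\xi\omega=-\xi_c\partial_i\omega=-\xi_a\xi_cH_i\omega .$$
By (1), $H_j$ sends this to $-\partial_j\xi_cH_i\omega=\xi A_jH_i\omega$. The second claim follows from (C4). ∎

**Lemma 7 (Duality).** *The groups $\operatorname{Hom}(M_I,\mathbb Z)$, with the transposes of the $\xi_e$ and $\partial_i$, form a model for $\mathcal D^\vee$. Transposition interchanges the labels $1$ and $x$, interchanges $A_i$ and $B_i$, and turns $H_i$ into $-H_i$.*

*Proof.* The dual group is generated by the functional dual to the top monomial, so the labels are interchanged. Conditions (C1) and (C3) are clear.

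A split sends the top monomial to plus or minus the top monomial. The transpose of a merge sends the generator to a primitive element of degree one that is killed by $\xi_{a_i}-\xi_{c_i}$. These two facts give (C2).

The first equation in (2) determines the signs of $H_i$, and transposing it shows that $H_i$ becomes $-H_i$. So (C4) for the dual is the last claim of Lemma 6. ∎

**Lemma 8.**

- (a) *Two of the operators $H_i,A_i,B_i,\xi_e$ that involve disjoint sets of circles commute if one of them is an edge homotopy, and anticommute otherwise.*
- (b) *$H_i^2=0$ and $H_iH_j=H_jH_i$.*
- (c) *$H_iB_j=B_jH_i$ on every square that is neither a ladybug nor a bigon (two arcs joining the same two circles).*
- (d) *On a directed bigon, $B_jH_i=B_iH_j$.*

*Proof.* (a) Let $\iota_e$ be the contraction that removes a factor $\xi_e$ from the left of a monomial. By (C1), each part of $\partial_i$ anticommutes with $\xi_e$ and $\iota_e$ when $e$ is passive. If $i$ and $j$ involve disjoint circles, sorting (C3) by labels shows that each part of $\partial_i$ anticommutes with each part of $\partial_j$. It remains to note that $H_i=F_i\iota_{a_i}$ on a merge and $H_i=-\iota_{a_i}F_i$ on a split.

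For the other parts we may assume that the two arcs share a circle. We use (1) in the following form: $H_i\xi_{a_i}v=\partial_iv$ if $i$ is a merge and $v$ has label $1$ at $a_i$ and label $x$ at $c_i$.

(b) The equation $H_i^2=0$ is clear. If one of the two products is nonzero on a monomial, all active labels are equal. By duality we may take them to be $x$. Then both steps are merges, so there are three circles $w,z,w'$ in a row. Reversing arcs if necessary, let $a_i\in w$ and $a_j\in w'$. If $v$ has labels $1,x,1$ on these circles, then
$$H_jH_i\,\xi_w\xi_{w'}v=-\partial_j\partial_iv .$$
Interchanging $i$ and $j$ changes the sign of both $\xi_w\xi_{w'}$ and $\partial_j\partial_i$, which proves (b).

(c) Outside the excluded cases, both sides vanish unless $j$ is a loop on a circle $z$, the arc $i$ joins $z$ to another circle $w$, and both circles are labelled $x$. We may assume $a_i\in w$. If $v$ has label $x$ on $z$ and $1$ on $w$, then
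$$H_iB_j\xi_wv=-\partial_i\partial_jv=\partial_j\partial_iv=B_jH_i\xi_wv.$$

(d) Let $a_i\in w$ and $a_j\in z$, and let $\omega$ have label $1$ on both circles. Then
$$B_jH_i\,\xi_w\xi_z\omega=\partial_j\partial_i\xi_z\omega,\qquad B_iH_j\,\xi_w\xi_z\omega=-\partial_i\partial_j\xi_w\omega=\partial_j\partial_i\xi_w\omega .$$
These agree because $\partial_i$ merges $z$ and $w$. ∎

## 4. A spectral sequence in odd Khovanov homology

Fix a model and a decoration.

**Definition 9.** For a face $(I,S)$ define $\beta_{I,S}:M_I\to M_{I\cup S}$ by
$$\beta_{I,S}=B_j\prod_{i\in S\setminus\{j\}}(-H_i)\quad\text{(type B)},\qquad \beta_{I,S}=H_lB_j\prod_{i\in S\setminus\{j,l\}}(-H_i)\quad\text{(type D)},$$
and by zero for all other faces. In type B the arc $j$ is arbitrary. In type D the arcs $j$ and $l$ are taken one from each cycle. Let $\beta=\sum\beta_{I,S}$, let $\alpha$ be the transpose of the operator $\beta$ of the dual model, and put $N=\alpha+\beta$.

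The choices do not matter. By Lemma 8(b) the order in the product is irrelevant. To replace $j$ by another arc $i$ of its cycle, apply $H_i$ last, when $i$ and $j$ form a directed bigon, and use Lemma 8(d). By Lemma 6 we may interchange $j$ and $l$.

Explicitly, $\alpha$ is $(\prod H_i)A_j$ in type A and $(\prod H_i)A_j(-H_l)$ in type C. The operator $N$ preserves the label of every segment.

**Definition 10.** For a circle $U$, let $\xi_U$ be the action of $U$ on those $M_I$ in which $U$ occurs, and zero on the others. Let $T_+(U)$ be the set of crossings at which $U$ contains $a_i$ but not $c_i$. Define $T_-(U)$ with $a_i$ and $c_i$ interchanged. With $\Pi_T=\prod_{i\in T}(1+H_i)$, put
$$\Phi_\pm^U=\Pi_{T_\pm(U)}\;\xi_U\;\Pi_{T_\pm(U)}^{-1},\qquad\Phi_\pm=\sum_U\Phi^U_\pm,\qquad d=N+\Phi_+-\Phi_- .$$

The operator $\Phi_\pm^U$ changes the labels of the segments of $U$ from $1$ to $x$ and preserves all others. The operators $N$ and $\Phi_\pm$ are compatible with restriction to faces, with isomorphisms of models, and with duality.

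Let $d_n$ be the part of $d$ on $n$-dimensional faces.

**Proposition 11.** *We have $d_0=0$ and $d_1=\partial$. The map $d_n$ has degree $(n,-2)$, and $d$ reduces modulo 2 to Szabó's differential.*

*Proof.* The $H_i$ preserve $\delta$, while $A_i$, $B_i$ and $\xi_U$ lower it by 2. The zero-dimensional parts of $\Phi_+$ and $\Phi_-$ cancel. By (2), the one-dimensional parts of $\Phi_+$ and $-\Phi_-$ are $\sum F_i$ and $\sum G_i$. That of $N$ is $\sum(A_i+B_i)$. Hence $d_1=\partial$.

Modulo 2, the operator $N$ gives Szabó's maps of types A–D. Expanding the conjugation gives
$$\Phi_+^U=\sum_{S_0,S_1\subset T_+(U)}\ \prod_{i\in S_0}H_i\cdot\xi_U\cdot\prod_{i\in S_1}(-H_i).$$
Consider a nonzero term in the resolution where $\xi_U$ acts. The crossings in $S_0$ must merge $U$ with distinct circles labelled $x$. Those in $S_1$ must have split off distinct circles labelled $1$. So the terms with $S_0\cup S_1\neq\emptyset$ are exactly Szabó's maps of type F with centre $U$. In the same way $\Phi_-^U$ gives type G. ∎

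**Remark 12.** Although we do not need it, $d$ agrees with Beier's differential sign for sign. In the model of Lemma 5, a merge starting at $I$ gives $H_i(x_{a_i}\wedge x_{c_i}\wedge\omega)=s\mu(I)\,x_{a_i}\wedge\omega$, and a split gives $H_i\omega=-s\mu(I)\omega$. Multiply out our formulas along their paths $I_0,\dots,I_n$, ordering the monomials as in [5, Section 6]. The coefficient is the product of the edge signs, of $\mu(I_1)\cdots\mu(I_{n-1})$, and of
$$(-1)^{n+1},\quad 1,\quad(-1)^n,\quad1,\quad1,\quad(-1)^{|S_0|+1}$$
for types A, B, C, D, F, G respectively. This is Beier's formula for the edge assignment $(-1)^{|I|}s$.

The next three theorems are proved in Sections 5, 6 and 7.

**Theorem 13.** *Let a prime refer to the decoration in which the arc $i$ is reversed. Each of the operators $P=\alpha,\beta,\Phi^U_\pm$ satisfies*
$$P'=(1-H_i)P(1+H_i)=P-[H_i,P].\tag{3}$$

The two expressions in (3) are equal because $H_iPH_i=0$.

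**Theorem 14.** *$d\circ d=0$.*

Consider chain maps that preserve $\delta$ and do not decrease $h$. Call such a map an *equivalence* if its $h$-preserving part is a quasi-isomorphism for $d_1$.

**Theorem 15.** *The complexes of two diagrams that differ by a Reidemeister move are connected by a chain of equivalences.*

*Proof of Theorem 1.* By Proposition 11 and Theorem 14, $(M,d)$ is a lift of the required form, and its $E^2$-term is the homology of $\partial$. By Lemma 5 and Theorem 13, its filtered isomorphism class depends on neither the model nor the decoration.

An equivalence induces an isomorphism on $E^2$, and hence on all later terms. Since the filtrations are finite, it also induces an isomorphism of filtered homology groups [8, Chapter 5]. So Theorem 15 gives invariance. All complexes involved are free, so the same holds with arbitrary coefficients.

For type X, view the link from the other side of $S^2$. That is, reflect $S^2$ and switch all crossings, and give each arc the reverse of its reflected orientation. The unsigned edge maps are unchanged, while the two ladybug types are interchanged. A type X assignment for $\mathcal D$ is therefore a type Y assignment for the new diagram. The complex of the new diagram lifts Szabó's second differential, which applies his rule to the reflected faces. Both diagrams represent the same link, so their invariants are isomorphic. ∎

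## 5. Dependence on the orientation

*Proof of Theorem 13.* We begin with $\Phi^U_\pm$. If $U$ avoids the crossing $i$, then $H_i$ commutes with $\xi_U$. If $U$ passes it twice, then $H_i\xi_U=0=\xi_UH_i$, because $H_i$ cannot split a circle labelled $x$ and cannot produce the label $1$ by a merge. In both cases $\Phi^U_\pm$ is unchanged by the reversal and commutes with $H_i$.

If $U$ passes $i$ once, the reversal either removes the factor $1+H_i$ from $\Pi_{T_\pm(U)}$ or inserts the factor $1+H_i'=(1+H_i)^{-1}$. This gives (3).

The claim for $\alpha$ is dual to that for $\beta$. For $\beta$ we must show that
$$\beta_{I,S\cup i}-\beta'_{I,S\cup i}=H_i\beta_{I,S}-\beta_{I\cup i,S}H_i\tag{4}$$
whenever $i\notin I\cup S$. Both sides vanish if $S=\emptyset$, so let $S\ne\emptyset$.

Call a face *admissible* if it has type B or D. The face $(I,S\cup i)$ is admissible for at most one orientation of $i$. If it is admissible for one, then Definition 9 and $H_i'=-H_i$ show that the left side of (4) equals
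$$-\beta_{I\cup i,S}H_i\ \text{ if $i$ is not a loop},\qquad H_i\beta_{I,S}\ \text{ if $i$ is a loop}.$$
Otherwise the left side is zero. There are three positions for $i$.

*1. Some end of $i$ lies on a circle not met by $S$.* Then $\Gamma(I,S\cup i)$ is not strongly connected, and the left side vanishes. Surgery on $i$ does not change the type of $S$. By Lemma 8(b) and (c), $H_i$ commutes with each factor of $\beta_{I,S}$. So the right side vanishes too.

*2. The arc $i$ joins two different circles $z_1,z_2$, both met by $S$.* If $(I,S)$ is admissible, both ends of $i$ lie on one ending circle. In type D there is only one, and in type B the arc $i$ lies in one component of the complement of the annulus. That circle gets the label $x$, so $H_i\beta_{I,S}=0$.

It remains to show that if $(I\cup i,S)$ is admissible, then so is $(I,S\cup i)$ for one orientation of $i$. Let $y$ be the circle obtained by merging $z_1$ and $z_2$. If $y$ carries two arc ends, each of $z_1,z_2$ carries one, and $i$ simply lengthens a cycle.

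Suppose that $y$ carries four arc ends. One side of $y$ consists of two discs, bounded by $z_1$ and $z_2$, and the band along $i$. The cycle on that side avoids the band, so both its ends lie on one circle, say $z_1$. They separate the other two ends on $y$, so $z_2$ carries exactly one end. Again $i$ lengthens a cycle, and the order of the ends on $z_1$ is the same as on $y$.

*3. The arc $i$ is a loop on a circle met by $S$.* Then $\beta_{I\cup i,S}H_i=0$, because the split $H_i$ produces labels $1$. If $H_i\beta_{I,S}\ne0$, then $i$ joins two different ending circles of $(I,S)$. So $(I,S)$ has type B, and the ends of $i$ separate the two ends of the cycle on their common circle. By planarity $i$ lies on the other side of that circle. Hence $(I,S\cup i)$ has type D for one orientation of $i$. ∎

Sums and products of operators satisfying (3) again satisfy (3). This allows us to choose the decoration separately for each coefficient, as in [4].

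**Lemma 16.** *Let $R$ be a sum of products of the operators $\alpha,\beta,\Phi^U_\pm$. Suppose that, for every face and every pair of monomials at its two ends, some decoration makes the corresponding coefficient of $R$ vanish. Then $R=0$ for every decoration.*

*Proof.* Use induction on the dimension of the face. On a given face, $R'-R=-[H_i,R]$ involves only components of $R$ on smaller faces, and these vanish. So the coefficients on the given face do not depend on the decoration. ∎

## 6. $d\circ d=0$

When applying Lemma 16 we replace $\mathcal D$ by the diagram of the face. Thus we consider the coefficient from a monomial $u\in M_\emptyset$ to a monomial $v\in M_S$, where $S$ is the set of all $k$ crossings. The products considered below lower $\delta$ by 4, so we may assume $\delta(u)-\delta(v)=4$.

**Lemma 17.** *$N^2=0$.*

*Proof.* The operator $\alpha$ acts on circles labelled $1$, the operator $\beta$ acts on circles labelled $x$, and both preserve labels. So $\alpha\beta+\beta\alpha=0$ by Lemma 8(a). By duality it remains to prove $\beta^2=0$.

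The coefficient of $\beta^2$ is a sum over decompositions $S=S_1\sqcup S_2$, with $S_1$ performed first. In a nonzero term, the graphs of both steps are strongly connected. Let $\Gamma=\Gamma(\emptyset,S)$.

If $\Gamma$ is disconnected, a term can be nonzero only if $S_1$ and $S_2$ are its two components. The two orders then cancel by Lemma 8(a).

If $\Gamma$ is connected and has at least two vertices, choose a vertex $z$. Orient all arcs between $z$ and other circles away from $z$. None of them lies on a directed cycle, either before or after surgery on the remaining arcs. So they belong to neither $S_1$ nor $S_2$, and there are no nonzero terms.

Finally, let $\Gamma$ have one vertex, and let $q\geq1$ be the number of active ending circles. All active labels are $x$, so the $\delta$-grading gives $k+q-1=4$. Hence $k\le4$.

We can now decorate so that all ladybugs at $\emptyset$ have type X. Indeed, linked arcs lie on opposite sides of the circle, so the graph of linked pairs is bipartite. It is therefore a forest or a 4-cycle. For a forest, orient the arcs one after another. For a 4-cycle, the two inner arcs are parallel, as are the two outer ones, and we orient each pair in parallel.

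With this decoration, $S_1$ must be a single arc $j$. The arcs linked with $j$ have their heads on the same side of $j$, so after surgery they all point from one new circle to the other. Strong connectivity excludes such arcs. Thus $S_2$ consists of loops on one circle, and it is a single loop $l$ because no ladybug has type Y. So $k=2$ and the coefficient is that of $B_lB_j+B_jB_l$, which vanishes by (C3). ∎

**Lemma 18.** *$(N+\Phi_+)^2=0$.*

*Proof.* By Lemma 17 we have to consider $R=N\Phi_++\Phi_+N+\Phi_+^2$. Let $Z$ be the set of segments whose labels in $u$ and $v$ differ. Only two kinds of terms can contribute:

- $N\Phi_+^U$ and $\Phi_+^UN$, where $Z$ is the set of segments of $U$;
- $\Phi_+^W\Phi_+^U$, where $Z$ is the disjoint union of the sets of segments of $U$ and $W$.

So we may assume that at each crossing $Z$ contains no segment end, two adjacent ends, or all four. In the last case call the crossing *inner*. Choose the decoration so that $a_i\in Z$ only at inner crossings.

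Terms of the second kind now involve only inner crossings. In terms of the first kind, $T_+(U)$ is empty, so $\Phi^U_+=\xi_U$. If $U$ is passive, then $N\xi_U+\xi_UN=0$ by Lemma 8(a). If $U$ is active, only $\beta\xi_U$ and $\xi_U\alpha$ can be nonzero.

In $\beta\xi_U$, the circle $U$ is a vertex of a strongly connected graph. By our choice of decoration, every arc between $U$ and another circle points away from $U$. Hence there is no such arc, and all crossings are inner. The term $\xi_U\alpha$ is dual. We conclude that the coefficient vanishes unless all crossings are inner.

In that case $Z$ consists of $p\ge1$ starting circles, all labelled $1$, and also of $q\ge1$ ending circles, all labelled $x$. The $\delta$-grading gives $p+q+k=4$, so $k\le2$.

If $k=0$, then $R=(\sum_U\xi_U)^2=0$.

If $k=1$, we may assume by duality that the crossing $i$ is a merge. The contributing terms give
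$$\xi_{c_i}A_iu+F_i\xi_{c_i}u=\xi_{c_i}\partial_iu+\partial_i\xi_{c_i}u=0.$$

If $k=2$, then $p=q=1$ and the face is a ladybug, with arcs $i,j$. Both crossings are inner, so we are free to give it type Y. In a term of the second kind, $U$ and $W$ are the two circles of a middle resolution. These terms are therefore $F_jF_i$ and $F_iF_j$. Both vanish, since $F_i$ and $F_j$ change the label of the same segment. What remains is
$$\beta\xi+\xi\alpha=H_jB_i\,\xi-\xi A_jH_i,$$
which is zero by Lemma 6. ∎

**Lemma 19.** *$\Phi_+\Phi_-+\Phi_-\Phi_+=0$.*

*Proof.* We show that $\Phi_+^U$ and $\Phi_-^W$ anticommute for all circles $U$ and $W$. If they share a segment, both products vanish, because a label cannot change from $1$ to $x$ twice.

Otherwise, decorate so that $c_i\in U$ wherever $U$ passes once, and $a_i\in W$ wherever $W$ passes once. These requirements are compatible: if both circles pass a crossing, they use the two strands of one smoothing. Then $\Phi_+^U=\xi_U$ and $\Phi_-^W=\xi_W$, and these anticommute. By (3), the same holds for every decoration. ∎

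*Proof of Theorem 14.* Reversing all arcs changes the sign of every $H_i$, preserves types A–D, and interchanges $T_+$ and $T_-$. With $\epsilon=(-1)^h$, it therefore turns $N+\Phi_+$ into $-\epsilon(N-\Phi_-)\epsilon$. So Lemma 18 also gives $(N-\Phi_-)^2=0$. Hence
$$d\circ d=(N+\Phi_+)^2+(N-\Phi_-)^2-N^2-(\Phi_+\Phi_-+\Phi_-\Phi_+)=0.\qquad∎$$

## 7. Invariance of the spectral sequence

Let $M_\varepsilon$ be the summand of $M$ in which the crossings of the move are smoothed according to the word $\varepsilon$. A star in $\varepsilon$ allows both smoothings.

If this smoothing contains a small circle $z$, write $M_\varepsilon=M^1_\varepsilon\oplus M^x_\varepsilon$ according to the label of $z$. The part of $d$ inside $M_\varepsilon$ preserves this splitting, because there $\Phi^z_+=\Phi^z_-$. Each of the two summands is the complex of a model for the diagram without $z$.

A merge of $z$ with another circle is an isomorphism from $M^1_\varepsilon$ onto its target summand. A split creating $z$, followed by projection to $M^x_\varepsilon$, is also an isomorphism. In both cases source and target together form an *acyclic* complex, by which we mean acyclic for $d_1$. Dividing by an acyclic subcomplex is an equivalence, and so is including a subcomplex with acyclic quotient.

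**Proposition 20.** *Theorem 15 holds for the first move.*

*Proof.* For a positive kink, $M_0^1\oplus M_1$ is an acyclic subcomplex with quotient $M_0^x$. For a negative kink, $M_1^1$ is a subcomplex with acyclic quotient $M_0\oplus M_1^x$. In each case the surviving summand is the complex of the diagram without the kink. The change in $n_\pm$ makes the bigradings agree. ∎

**Proposition 21.** *Theorem 15 holds for the second move.*

*Proof.* Number the two crossings so that the small circle occurs in the smoothing $10$. Then $M_{10}^1\oplus M_{11}$ is an acyclic subcomplex. In the quotient, $M_{01}$ is a subcomplex with acyclic quotient $M_{00}\oplus M_{10}^x$. The summand $M_{01}$ is the complex of the simpler diagram. The bigradings agree because the move removes one crossing of each sign. ∎

**Proposition 22.** *Theorem 15 holds for the third move.*

*Proof.* Given the second move, it suffices to treat one of the two mirror-image forms of the third. We take the form in which the crossings can be numbered so that the central triangle becomes a circle $z$ in the smoothing $010$. The other diagram $\tilde{\mathcal D}$ is obtained by giving the disc of the move a half-turn, and we number its crossings accordingly.

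In the smoothing $100$ the disc contains three parallel strands. The arcs 2 and 3 join the middle strand to the two outer ones. The smoothing $001$ looks the same, with the arcs 2 and 1. Orient the arcs so that, in both pictures, one arc points towards the middle strand and the other away from it. Then exactly one of the arcs 1 and 3 points towards $z$.

Each of the two pictures is preserved by the half-turn, which interchanges its two arcs and reverses them. Give the three arcs of $\tilde{\mathcal D}$ the reverse of their turned orientations, and decorate the two diagrams alike elsewhere. Then the decorated faces $1{*}{*}$ of the two diagrams are isotopic, with the crossings 2 and 3 interchanged. So are the faces ${*}{*}1$, with the crossings 1 and 2 interchanged. Lemma 5 gives isomorphisms of complexes
$$\phi_1:M_{1**}\to\tilde M_{1**},\qquad\phi_3:M_{**1}\to\tilde M_{**1}.$$

Put $L=M^1_{010}$. The subcomplex $Q=L+M_{1**}+M_{**1}$ has acyclic quotient $M_{000}\oplus M_{010}^x$.

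We claim that a face of dimension at least two containing the crossing 1 or 3 contributes nothing on $L$. In such a face $z$ is active and labelled $1$, which excludes types B and D. The arcs 1 and 3 are not loops, which excludes type C. In types A, F and G every arc would meet $z$. The arcs would then be exactly 1 and 3, with both heads or both tails on $z$, contrary to our decoration.

It follows that $K=L\oplus(\partial_1+\partial_3)L$ is a subcomplex of $Q$, and it is acyclic. The quotient $P=Q/K$ is the sum of the two subcomplexes $M_{1**}$ and $M_{**1}$, in which $M_{110}$ has been identified with $M_{011}$ by $\partial_1w=-\partial_3w$ for $w\in L$. These two subcomplexes intersect in
$$O=M_{110}\oplus M_{101}\oplus M_{111}.$$
Define $\tilde P$ and $\tilde O$ in the same way.

Both $\phi_1$ and $\phi_3$ map $O$ onto $\tilde O$, interchanging the first two summands. The automorphism $\phi_3^{-1}\phi_1$ of $O$ preserves each vertex module and its grading. It commutes with $\xi_e$ for every segment $e$ not contained in the disc, and every circle at these vertices contains such a segment. So it is $\pm1$ at each vertex.

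This automorphism also commutes with $d_1$. The vertices of $O$ are connected by edges, and all edge maps are nonzero, so the sign is constant. After replacing $\phi_3$ by $-\phi_3$ if necessary, the two maps agree on $O$. They glue to a bigraded isomorphism of complexes $P\cong\tilde P$. ∎

This proves Theorem 15 and completes the proof of Theorem 1.
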